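\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\rG}{\mathsf{r}}
\newcommand{\rH}{\mathsf{r}_H}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
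\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hypothesis}{Hypothesis Shah-EE}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Effective distribution of lattice orbits]{Effective distribution of lattice orbits in homogeneous spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H<G$ be noncompact connected semisimple real algebraic groups and $\Gamma<G$ a lattice. Lin and Sarkar proved that effective equidistribution of expanding horospherical pieces of $H$-orbits in $\Gamma\backslash G$ implies effective convergence of $\Gamma$-orbits in $G/H$ to the limiting density of Gorodnik--Weiss. We give a short proof of their theorem. It needs no equidistribution theorem for skew balls, no local sections and no partitions of unity, and its geometric input is a single Pythagorean formula. When $G$ has higher rank, it also improves the term in the error that is polynomial in the radius $T$ to $T^{-1/2}$, and to $T^{-1}$ if $H$ has rank one.
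\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a noncompact connected semisimple real algebraic group of real rank $\rG$, with a maximal compact subgroup $K$ and a lattice $\Gamma$. Let $H<G$ be a noncompact connected semisimple maximal proper subgroup of real rank $\rH$. A $\Gamma$-orbit in $G/H$ is typically dense, so its points are counted according to the size of the lattice elements that produce them. We use the metrics and Haar measures $\mu_G,\mu_H$ given by the Killing form of $G$. For $o=K\in G/K$ we write
\[
|g|=d(o,go),\qquad L_T=\{g\in L:|g|<T\}\quad\text{for } L=G,H,\Gamma .
\]
We also write $X=\Gamma\backslash G$, $V_\Gamma$ for its volume, and $\hat\mu_X$ for its invariant probability measure.

The limiting distribution is described by the \emph{skew balls} $H_T[g_1,g_2]=\{h\in H:|g_1hg_2|<T\}$. For $y_0=g_0H$, define measures on $G/H$ by
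\begin{equation}\label{eq:nu}
d\nu_{y_0}(gH)=\lim_{T\to\infty}\frac{\mu_H(H_T[g,g_0^{-1}])}{\mu_H(H_T)}\,d\mu_{G/H}(gH),
\qquad \hat\nu_{y_0}=V_\Gamma^{-1}\nu_{y_0}.
\end{equation}
The starting point is the following theorem of Gorodnik--Weiss, in the form given in \cite[Theorem 1.1]{LS24}.

\begin{theorem}[\cite{GW07}]
If $\Gamma y_0$ is dense in $G/H$ and $\psi\in C_{\mathrm c}(G/H)$, then the averages
\[
\mathcal A_T(\psi,y_0):=\frac1{\mu_H(H_T)}\sum_{\gamma\in\Gamma_T}\psi(\gamma y_0)
\]
converge to $\hat\nu_{y_0}(\psi)$ as $T\to\infty$.
\end{theorem}

Lin and Sarkar \cite{LS24} made this effective, assuming an effective form of a theorem of Shah \cite{Sha96}. For related quantitative work, see \cite{MW12} on lattice orbits in the plane and \cite{GN14} on almost every orbit. Our purpose is to give a much shorter proof of the main theorem of \cite{LS24}, which is the only earlier proof we know of. None of the results of that paper is used in the proof.

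We begin with two unconditional cases and then give the general theorem in a short form. The full form, with every dependence explicit, is Theorem~\ref{thm:full}. Throughout, $\|\psi\|_{C^{0,\chi}}$ is the H\"older norm for a fixed Riemannian metric on $G/H$, and
\[
D_\psi=\inf\{r>0:\supp\psi\subset B_r^G(e)\cdot H\}.
\]

\subsection{Special theorem: two cases with $H\cong\SL_2(\R)$}
In these cases, \cite{LS24} interprets $G/H$ as a space of oriented circles.

\begin{theorem}\label{thm:special}
Let $(G,H)$ be $(\SL_2(\C),\SL_2(\R))$ or $(\SL_2(\R)\times\SL_2(\R),\Delta(\SL_2(\R)))$, and let $\Gamma$ be arithmetic. There is $\kappa>0$ with the following property. Let $\chi\in(0,1]$, $\psi\in C^{0,\chi}_{\mathrm c}(G/H)$, $g_0\in G$, $R\gg_{\Gamma,g_0}1$ and $T\gg_\Gamma\log R+D_\psi+|g_0|$. Then either $\Gamma g_0$ is within distance $e^{-T/8}$ of a periodic $H$-orbit of volume at most $R$, or
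\[
|\mathcal A_T(\psi,g_0H)-\hat\nu_{g_0H}(\psi)|\ll_{\Gamma,D_\psi,g_0}\|\psi\|_{C^{0,\chi}}\cdot
\begin{cases}R^{-\chi\kappa}&\text{in the first case},\\ R^{-\chi\kappa}+T^{-1}&\text{in the second case}.\end{cases}
\]
\end{theorem}

In the second case, \cite[Theorem 1.5]{LS24} has $T^{-1/17}$ in place of $T^{-1}$.

\subsection{General theorem: short version}
Let $\fa_H$ be the Lie algebra of a maximal split torus of $H$, with positive roots $\Phi_H^+$ and closed chamber $\fa_H^+$. Write $a_v=\exp v$. Let $U_H<H$ be the subgroup with Lie algebra $\bigoplus_{\alpha\in\Phi_H^+}\fh_{-\alpha}$, and let $\hat\mu_{U_H}$ be its Haar measure, normalized so that the unit ball $B_1^{U_H}(e)$ has mass one. Let $\mathcal S^\ell$ be the $L^2$ Sobolev norm of order $\ell$ on $X$. We keep the name that the following assumption has in \cite{LS24}.

\begin{hypothesis}
There are constants $\kappa_0,\varrho_0,C_*>0$, $\ell\in\mathbb N$, and a decreasing family $(c_\varsigma)_{\varsigma>0}$ of positive numbers with the following property. Let $x_0\in X$ and $R\ge C_*\inj(x_0)^{-\varrho_0}$. Let $v$ be a unit vector in the interior of $\fa_H^+$, put $\varsigma=\min_{\alpha\in\Phi_H^+}\alpha(v)$, and let $t\ge c_\varsigma\log R$. Then \textup{(1)} or \textup{(2)} holds.
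\begin{enumerate}
\item Every $\phi\in C^\infty_{\mathrm c}(X)$ satisfies
\[
\biggl|\int_{B_1^{U_H}(e)}\phi(x_0ua_{tv})\,d\hat\mu_{U_H}(u)-\int_X\phi\,d\hat\mu_X\biggr|\le\mathcal S^\ell(\phi)R^{-\varsigma\kappa_0}.
\]
\item Some $x\in X$ with $xH$ periodic and $\vol(xH)\le R$ satisfies $d(x_0,x)\le R^{c_\varsigma}t^{c_\varsigma}e^{-\varsigma t}$.
\end{enumerate}
\end{hypothesis}

Let $2\rho_H$ be the sum of the positive roots with multiplicities. Let $v_0\in\fa_H$ be the unit vector on which $2\rho_H$ is largest, and put $\varsigma_H=\frac12\min_{\alpha\in\Phi_H^+}\alpha(v_0)>0$. Set
\begin{equation}\label{eq:P}
P(T)=\begin{cases}0,&\rG=1,\\ T^{-1},&\rH=1<\rG,\\ T^{-1/2},&\rH\ge2.\end{cases}
\end{equation}

\begin{theorem}\label{thm:short}
Assume Hypothesis Shah-EE. There is $\kappa>0$ with the following property. Let $\chi\in(0,1]$, $\psi\in C^{0,\chi}_{\mathrm c}(G/H)$, $g_0\in G$, $R\gg_{\Gamma,g_0}1$ and $T\gg_\Gamma\log R+D_\psi+|g_0|$. Then either $\Gamma g_0$ is within distance $e^{-\varsigma_HT/2}$ of a periodic $H$-orbit of volume at most $R$, or
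\[
|\mathcal A_T(\psi,g_0H)-\hat\nu_{g_0H}(\psi)|\ll_{\Gamma,D_\psi,g_0}\|\psi\|_{C^{0,\chi}}\bigl(R^{-\chi\kappa}+P(T)\bigr).
\]
\end{theorem}

For $\rG\ge2$, the main theorem of \cite{LS24} has $(T^{-1}\log T)^{1/(2p)}$ in place of $P(T)$, where $p=\dim G+1+\chi$.

\subsection{Known cases of the hypothesis}
Hypothesis Shah-EE holds in the setting of Theorem~\ref{thm:special} by Lindenstrauss--Mohammadi--Wang \cite{LMW26}. It holds for $\SO(2,1)^\circ<\SL_3(\R)$ by Lindenstrauss--Mohammadi--Wang--Yang \cite{LMWY25}. See \cite[\S1.3]{LS24} for both statements in the above form. The maximality of $H$ plays no role below, other than in making the hypothesis reasonable.

\subsection{Outline of the proof and relation to earlier work}
As in \cite{GW07,LS24}, we turn the sum over $\Gamma$ into an integral over an $H$-orbit in $X$ and evaluate it in Cartan coordinates $h=ka_vk'$. The mass is concentrated where $v$ is close to $Tv_0$. The argument has four parts.

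\smallskip\noindent\textbf{Part 1: duality.}
In \cite{GW07,LS24}, the support of $\psi$ is cut into small pieces, and each piece is handled by an equidistribution theorem for a skew ball. In \cite{LS24}, that theorem needs a second partition of unity, on $K_H=K\cap H$. We instead put the condition $|\gamma|<T$ inside the test function. The smoothed sum is then \emph{exactly} an integral over $v$ of averages
\begin{equation}\label{eq:avg}
\int_{K_H}\phi_v(k,x_0ka_v)\,dk ,
\end{equation}
and the Lipschitz norm of $\phi_v$ on $K_H\times X$ is bounded independently of $v$. This removes Section~6 and most of Section~7 of \cite{LS24}. It also keeps the volume error from being multiplied by a norm of a bump function, which is the main reason for the better exponent. The cutoff function used to lift $\psi$ to $G$ is classical \cite[Ch.~VII, \S2]{Bou04}.

\smallskip\noindent\textbf{Part 2: $K_H$-orbits.}
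Approximating $K_H$-orbits by short pieces of $U_H$-orbits is an idea of Shah \cite{Sha96}, made effective in \cite{LMW23} and \cite[\S5]{LS24}. From the latter we take the rescaling of the short piece and the way the hypothesis is transferred to the new base point. We translate $k$ by the Iwasawa $K_H$-component of $u\in U_H$. This preserves Haar measure, so no Jacobian appears, and the dependence of $\phi_v$ on $k$ in \eqref{eq:avg} costs nothing.

\smallskip\noindent\textbf{Part 3: distances.}
Section~3 of \cite{LS24} estimates Busemann functions uniformly in all directions of a Weyl chamber of $G$. It contracts unipotent elements, and near the walls it uses an orthogonal splitting that varies with the direction. We use the same two devices for just one parabolic subgroup, the one defined by $v_0$. Its Levi factor contains all of $\exp\fa_H$, so the walls never have to be considered.

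\smallskip\noindent\textbf{Part 4: volumes.}
With the formula from Part 3, the integral along $v_0$ is elementary and the transverse integral is Gaussian. Computations of this kind are standard; see \cite[\S5]{GO07}, \cite{GW07}, and more recently \cite{ELO26}. No shrinking cone is needed.

\subsection{Conventions for estimates}
Implied constants in $O$ and $\ll$ depend only on $(G,H)$ unless a subscript says otherwise. The subscript $\Gamma$ also allows dependence on the constants in Hypothesis Shah-EE. In assumptions such as $T\gg D$, the implied constant is sufficiently large. We always have $D\ge1$, so bounded factors are absorbed by $e^{O(D)}$.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:dist}, \ref{sec:vol}, \ref{sec:K} and \ref{sec:dual} carry out Parts 3, 4, 2 and 1, in that order. Section~\ref{sec:full} states and proves the full theorem.

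\section{Preliminaries}\label{sec:prelim}

Let $\theta$ be the Cartan involution for $K$, let $\fg=\fk\oplus\fp$, and let $B$ be the Killing form. The inner product $\langle Y,Y'\rangle=-B(Y,\theta Y')$ defines a left $G$-invariant and right $K$-invariant metric $d$ on $G$, and hence metrics on $X$ and $G/K$. The function $|\cdot|$ is subadditive, symmetric and bi-$K$-invariant. It satisfies $|g|\le d(e,g)$, and $|e^Y|=\|Y\|$ for $Y\in\fp$. Also $d(e,e^Y)\le\|Y\|$ for all $Y\in\fg$.

For $Y\in\fp$, the operator $\ad Y$ is symmetric, its spectrum is symmetric about $0$, and $\|Y\|^2=\tr(\ad Y)^2$. Hence $\|\ad Y\|\le\|Y\|\ll\|\ad Y\|$. Writing $g=ke^Y$ gives
\begin{equation}\label{eq:Ad}
\|\Ad g^{\pm1}\|\le e^{|g|},\qquad |g|\ll\log\|\Ad g\|.
\end{equation}
So right multiplication by $g$ distorts distances in $G$ and in $X$ by a factor of at most $e^{|g|}$. In particular
\begin{equation}\label{eq:conj}
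|gsg^{-1}|\le d(e,gsg^{-1})\le e^{|g|}d(e,s),\qquad \inj(xg)\ge e^{-|g|}\inj(x),
\end{equation}
where $\inj(\Gamma g)=\frac12\inf_{\gamma\ne e}d(g,\gamma g)$. The function $\inj$ is bounded because $V_\Gamma<\infty$. A condition $R\gg_\Gamma\inj(x_0)^{-\varrho}$ therefore allows us to assume that $R$ exceeds any given constant depending on $\Gamma$. We write $\|\phi\|_{\Lip}$ for $\|\phi\|_\infty$ plus the Lipschitz constant of $\phi$.

\subsection{The subgroup $H$}
As in \cite{LS24}, $K$ is chosen so that $\fh$ is $\theta$-stable \cite{Mos55}, and $\fa_H\subset\fh\cap\fp$. Let $dk$ be the Haar probability measure on $K_H=K\cap H$, and let $m_\alpha=\dim\fh_\alpha$. By \cite[Ch.~I, Theorem 5.8]{Hel00}, there is $c_H>0$ such that
\begin{equation}\label{eq:KAK}
\int_H F\,d\mu_H=c_H\int_{\fa_H^+}\int_{K_H}\int_{K_H}F(ka_vk')\,dk\,dk'\,\xi(v)\,dv,
\end{equation}
where
\[
\xi(v)=e^{2\rho_H(v)}\prod_{\alpha\in\Phi_H^+}\bigl(1-e^{-2\alpha(v)}\bigr)^{m_\alpha}.
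\]
This formula, its analogue for $G$, and a packing argument give
\begin{equation}\label{eq:growth}
\mu_H(H_D)\le e^{O(D)},\qquad \mu_G(G_D)\le e^{O(D)},\qquad \#\Gamma_D\ll_\Gamma e^{O(D)}.
\end{equation}

\subsection{The space $G/H$}
The invariant measure $\mu_{G/H}$ is normalized by $d\mu_G=d\mu_H\,d\mu_{G/H}$. We equip $G/H$ with the distance
\[
d(y,y')=\min\{d(e,g):gy=y'\}.
\]
It comes from the Riemannian metric obtained as the quotient of the right-invariant metric of $G$. Let $\mathcal B_D$ be the closed ball of radius $D$ about $eH$. Then $\supp\psi\subset\mathcal B_{D_\psi}$, and every point of $\mathcal B_D$ has a representative $g$ with $|g|\le D$. By \eqref{eq:conj}, the projection $G\to G/H$ is $e^{D}$-Lipschitz on $G_D$. We use the norm
\[
\|\psi\|_{C^{0,\chi}}=\|\psi\|_\infty+\sup_{0<d(y,y')\le1}\frac{|\psi(y)-\psi(y')|}{d(y,y')^\chi}.
\]
Other metrics are covered by Remark~\ref{rem:metric}.

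\subsection{A cylinder that carries the mass}
Write vectors of $\fa_H$ as $v=tv_0+w$ with $w\perp v_0$. Then $2\rho_H(v)=\delta t$, where $\delta=\|2\rho_H\|$. Let $\lambda$ be the least positive eigenvalue of $\ad v_0$ on $\fg$, so that $\lambda\le2\varsigma_H\le1$. Fix
\[
\tau=\lambda/8,\qquad\sigma=\tau^2/4,\qquad\eta=\min\{\tau,\delta\sigma/2\},
\]
and define
\[
\Cyl_T=\{tv_0+w:\ |t-T|\le\tau T,\ \|w\|\le\tau T\}.
\]

\begin{lemma}\label{lem:cyl}
Let $T\ge1$.
\begin{enumerate}
\item If $v\in\Cyl_T$, then $\frac34T\le\|v\|\le\frac54T$, and $\alpha(v)\ge\varsigma_H\max\{T,\|v\|\}$ for all $\alpha\in\Phi_H^+$. In particular $v\in\fa_H^+$ and $\xi(v)=e^{\delta t}(1+O(e^{-\eta T}))$.
\item The integral of $\xi$ over $\{v\in\fa_H^+\setminus\Cyl_T:\|v\|\le(1+\sigma)T\}$ is $O(e^{(\delta-\eta)T})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\|v-Tv_0\|\le2\tau T$, $\|\alpha\|\le1$ and $\tau\le\varsigma_H/4\le1/8$. This gives the bounds on $\|v\|$, and $\alpha(v)\ge(2\varsigma_H-2\tau)T\ge\frac32\varsigma_HT$.

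(2) Let $v=tv_0+w$ lie in this set. If $\|w\|>\tau T$, then $t^2\le((1+\sigma)^2-4\sigma)T^2=(1-\sigma)^2T^2$. Otherwise $|t-T|>\tau T$, which forces $t<(1-\tau)T$. In both cases $\xi(v)\le e^{\delta(1-\sigma)T}$, and the set has volume $O(T^{\rH})$.
\end{proof}

\section{A Pythagorean estimate for the distance}\label{sec:dist}

In this section we prove the only geometric estimate that we need.

\begin{proposition}\label{pro:dist}
To each pair $g_1,g_2\in G$ one can attach a number $\beta=\beta(g_1,g_2)$ and a function $Q:\fa_H\cap v_0^\perp\to[0,\infty)$, depending continuously on $(g_1,g_2)$, with the following properties. If $|g_1|,|g_2|\le D$, then $\beta=O(D)$ and $Q(w)=\|w\|+O(D)$. If moreover $T\gg D$ and $v=tv_0+w\in\Cyl_T$, then
\[
\Bigl|\,|g_1a_vg_2|-\sqrt{(t+\beta)^2+Q(w)^2}\,\Bigr|\le e^{-\tau T}.
\]
Finally, $\beta=0$ if $g_1,g_2\in K$, and $Q=0$ if $\rG=1$.
\end{proposition}

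\begin{proof}
Split $\fg=\fn^-\oplus\fl\oplus\fn^+$ into the negative, zero and positive eigenspaces of $\ad v_0$, and let $N^\pm=\exp\fn^\pm$. The subalgebras $\fl\oplus\fn^\pm$ are parabolic, so $(k,Z,n)\mapsto ke^Zn$ is a diffeomorphism $K\times(\fl\cap\fp)\times N^\pm\to G$; see \cite[Ch.~VII, \S7]{Kna02}. Applying this to $g_1$ and $g_2^{-1}$, write
\[
g_1=k_1e^{Z_1}n_1,\qquad g_2=n_2e^{Z_2}k_2,\qquad n_1\in N^+,\ n_2\in N^-.
\]
With respect to the orthogonal eigenspaces of $\ad v_0$, the operator $\Ad(k_1^{-1}g_1)$ is block triangular with block diagonal part $\Ad e^{Z_1}$. Thus $\|\Ad e^{Z_1}\|\le e^D$, and \eqref{eq:Ad} gives $\|Z_1\|=O(D)$ and $\|\Ad n_1\|\le e^{2D}$. Since $\ad(\log n_1)$ is a fixed polynomial in $\Ad n_1$, we get $\|\log n_1\|\le e^{O(D)}$. The same bounds hold for $Z_2$ and $n_2$.

\smallskip\noindent\emph{Step 1: removing the unipotent parts.}
The symmetric operator $\ad v$ commutes with $\ad v_0$, and it differs from $T\ad v_0$ by at most $2\tau T$ in norm. Its eigenvalues are therefore at least $6\tau T$ on $\fn^+$ and at most $-6\tau T$ on $\fn^-$. So $n_1'=a_{-v}n_1a_v$ and $n_2'=a_vn_2a_{-v}$ are within $e^{O(D)-6\tau T}$ of $e$. Now
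\[
g_1a_vg_2=k_1\bigl(e^{Z_1}n_2'e^{-Z_1}\bigr)\cdot e^{Z_1}a_ve^{Z_2}\cdot k_2\bigl(g_2^{-1}n_1'g_2\bigr).
\]
By \eqref{eq:conj}, the numbers $|g_1a_vg_2|$ and $|e^{Z_1}a_ve^{Z_2}|$ differ by at most $e^{O(D)-6\tau T}\le e^{-\tau T}$.

\smallskip\noindent\emph{Step 2: splitting off $v_0$.}
Let $\fq=\fl\cap\fp\cap v_0^\perp$, and note that $w\in\fq$. Write $Z_i=\beta_iv_0+Y_i$ with $Y_i\in\fq$, and set
\[
\beta=\beta_1+\beta_2,\qquad m=e^{Y_1}a_we^{Y_2},\qquad Q(w)=|m|.
\]
Then $\beta=O(D)$ and $Q(w)=\|w\|+O(D)$. As $v_0$ is central in $\fl$, we have $e^{Z_1}a_ve^{Z_2}=a_{(t+\beta)v_0}m$.

Invariance of $B$ gives $[\fl,\fl]\perp v_0$, and hence $[[\fq,\fq],\fq]\subset\fq$. So $\exp(\fq)o$ is a complete totally geodesic submanifold of $G/K$ \cite[Ch.~IV, Theorem 7.2]{Hel01}. It is preserved by $e^Y$ for each $Y\in\fq$, because $e^Y$ acts as the product of the geodesic symmetries at $e^{Y/2}o$ and $o$. Consequently $mo=e^Yo$ for some $Y\in\fq$, and $\|Y\|=Q(w)$. Since $Y$ commutes with $v_0$ and is orthogonal to it,
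\[
|a_{(t+\beta)v_0}m|=\|(t+\beta)v_0+Y\|=\sqrt{(t+\beta)^2+Q(w)^2}.
\]
If $g_1,g_2\in K$, then $Z_1=Z_2=0$. If $\rG=1$, then $\R v_0$ is maximal abelian in $\fp$, so $\fq=0$.
\end{proof}

\section{Effective volume of skew balls}\label{sec:vol}

In this section we compute the volume of skew balls. Define
\[
\Theta(g_1,g_2)=\int_{K_H}\int_{K_H}e^{-\delta\beta(g_1k,\,k'g_2^{-1})}\,dk\,dk',
\]
and put $E(T)=e^{-\eta T}+P(T)$, with $P$ as in \eqref{eq:P}. Note that $\Theta(e,e)=1$, and that $\Theta(g_1,g_2)\le e^{O(D)}$ when $|g_1|,|g_2|\le D$.

\begin{theorem}\label{thm:vol}
If $|g_1|,|g_2|\le D$ and $T\gg D$, then
\[
\mu_H(H_T[g_1,g_2^{-1}])=\frac{c_H}{\delta}\Bigl(\frac{2\pi T}{\delta}\Bigr)^{\frac{\rH-1}2}e^{\delta T}\Bigl(\Theta(g_1,g_2)+O\bigl(e^{O(D)}E(T)\bigr)\Bigr).
\]
\end{theorem}

Dividing by the case $g_1=g_2=e$ gives the following. It shows in particular that the limit in \eqref{eq:nu} exists and equals $\Theta(g,g_0)$.

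\begin{corollary}\label{cor:ratio}
If $|g_1|,|g_2|\le D$, $T\gg D$ and $s\in[-1,1]$, then
\[
\frac{\mu_H(H_{T+s}[g_1,g_2^{-1}])}{\mu_H(H_T)}=\Theta(g_1,g_2)+O\bigl(e^{O(D)}(|s|+E(T))\bigr).
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Let $I$ be the integral of $\xi$ over $\{v\in\fa_H^+:|g_1a_vg_2|<T\}$. We will show that
\begin{equation}\label{eq:I}
I=\frac1\delta\Bigl(\frac{2\pi T}{\delta}\Bigr)^{\frac{\rH-1}2}e^{\delta T}\Bigl(e^{-\delta\beta}+O\bigl(e^{O(D)}E(T)\bigr)\Bigr).
\end{equation}
The theorem then follows from \eqref{eq:KAK}, by applying \eqref{eq:I} to the pairs $(g_1k,k'g_2^{-1})$.

On the domain of $I$ we have $\|v\|\le T+2D\le(1+\sigma)T$. By Lemma~\ref{lem:cyl}(2), we may restrict to $\Cyl_T$ at the cost of $O(e^{(\delta-\eta)T})$.

\smallskip\noindent\emph{The integral in $t$.}
Fix $w$ with $\|w\|\le\tau T$, and write $Q=Q(w)$. Since $T\gg D$, we have $Q^2\le2\tau^2T^2$. Put
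\[
t_\pm=\sqrt{(T\pm e^{-\tau T})^2-Q^2}-\beta=\sqrt{T^2-Q^2}-\beta+O(e^{-\tau T}).
\]
Both numbers lie in $[(1-\tau)T,(1+\tau)T]$, because $(1-\tau/4)T\le\sqrt{T^2-Q^2}\le T$ and $\beta=O(D)$. For $t$ in this interval we have $t+\beta>0$. By Proposition~\ref{pro:dist}, the condition $|g_1a_vg_2|<T$ therefore holds if $t<t_-$ and fails if $t>t_+$. Integrating $\xi(v)=e^{\delta t}(1+O(e^{-\eta T}))$ first in $t$ and then in $w$, we obtain
\[
I=\frac{e^{-\delta\beta}}{\delta}\bigl(1+O(e^{-\eta T})\bigr)J+O(e^{(\delta-\eta)T}),\qquad
J=\int_{\|w\|\le\tau T}e^{\delta\sqrt{T^2-Q(w)^2}}\,dw.
\]

\smallskip\noindent\emph{The integral in $w$.}
If $\rH=1$, the domain of $J$ is the single point $w=0$, of mass one. Then $J=e^{\delta T}$ when $\rG=1$. For $\rG\ge2$ we have $0\le T-\sqrt{T^2-Q(0)^2}\ll D^2/T$, so $J=e^{\delta T}(1+O(D^2/T))$. This proves \eqref{eq:I} when $\rH=1$.

Let $\rH\ge2$. Substitute $w=\sqrt T\,z$ and write
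\[
\sqrt{T^2-Q^2}=T-\tfrac12\|z\|^2+\Delta(z),\qquad x=Q/\sqrt T=\|z\|+O(D/\sqrt T).
\]
The inequality $0\le1-\frac u2-\sqrt{1-u}\le\frac{u^2}2$ for $u\in[0,1]$ gives
\[
-\frac{x^4}{2T}\le\Delta(z)-\frac{\|z\|^2-x^2}2\le0.
\]
Since $\|z\|\le\sqrt T$ and $D\le T$, it follows that $\Delta(z)\le O(D)$ and $|\Delta(z)|\ll(D+\|z\|)^4T^{-1/2}$. Hence
\[
J=T^{\frac{\rH-1}2}e^{\delta T}\int_{\|z\|\le\tau\sqrt T}e^{-\delta\|z\|^2/2}\Bigl(1+O\bigl(e^{O(D)}(1+\|z\|)^4T^{-1/2}\bigr)\Bigr)dz.
\]
The last integral equals $(2\pi/\delta)^{(\rH-1)/2}+O(e^{O(D)}T^{-1/2})$, which proves \eqref{eq:I}.
\end{proof}

\section{Effective equidistribution of $K_H$-orbits with Lipschitz weights}\label{sec:K}

In this section we estimate the averages \eqref{eq:avg}. This is the only place where Hypothesis Shah-EE is used. Fix
\begin{equation}\label{eq:constants}
\begin{gathered}
c=c_{\varsigma_H},\qquad C=2c+2,\qquad\varrho=\tfrac32\varrho_0,\\
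\kappa_1=\min\Bigl\{1,\frac1{3\varrho_0},\frac{\kappa_0}{\ell+1}\Bigr\},\qquad\kappa=\min\Bigl\{\frac{\varsigma_H\kappa_1}3,\eta\Bigr\}.
\end{gathered}
\end{equation}
Call a triple $(x_0,R,T)$ \emph{admissible} if $R\gg_\Gamma\inj(x_0)^{-\varrho}$, $T\ge C\log R$, and no $x\in X$ with $xH$ periodic and $\vol(xH)\le R$ satisfies $d(x_0,x)\le R^CT^Ce^{-\varsigma_HT}$.

\begin{theorem}\label{thm:K}
Assume Hypothesis Shah-EE, and let $(x_0,R,T)$ be admissible. For every $v\in\Cyl_T$ and every compactly supported Lipschitz function $\phi$ on $K_H\times X$,
\[
\int_{K_H}\phi(k,x_0ka_v)\,dk=\int_{K_H}\int_X\phi(k,x)\,d\hat\mu_X(x)\,dk+O_\Gamma\bigl(\|\phi\|_{\Lip}R^{-3\kappa}\bigr).
\]
\end{theorem}

\begin{proof}
We may assume $\|\phi\|_{\Lip}=1$ and $R\ge e$, so that $T\ge2$. In this proof we write $v=t\hat v$ with $\|\hat v\|=1$, and $\varsigma=\min_{\alpha\in\Phi_H^+}\alpha(\hat v)$. By Lemma~\ref{lem:cyl}(1), we have $\varsigma_H\le\varsigma\le1$ and $\varsigma t\ge\varsigma_HT$. In particular $c_\varsigma\le c$. Put
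\[
s=\kappa_1\log R,\qquad\zeta=R^{-\varsigma_H\kappa_1}\le R^{-3\kappa},\qquad x_k=x_0ka_{s\hat v}.
\]

\smallskip\noindent\emph{Step 1: from $K_H$ to $U_H$.}
For $u\in B_1^{U_H}(e)$, the element $u'=a_{s\hat v}ua_{-s\hat v}$ is within $O(\zeta)$ of $e$. We have the Iwasawa decomposition $\fh=(\fk\cap\fh)\oplus\fs$, where $\fs=\fa_H\oplus\bigoplus_{\alpha\in\Phi_H^+}\fh_\alpha$. By the inverse function theorem, $u'=k_ue^{Y_u}$ with $k_u\in K_H$, $Y_u\in\fs$ and $d(e,k_u),\|Y_u\|\ll\zeta$. The operator $\Ad a_{-v}$ does not increase norms on $\fs$. So $u'a_v$ is within $O(\zeta)$ of $k_ua_v$, and
\[
\phi(kk_u,x_0kk_ua_v)=\phi(k,x_0ku'a_v)+O(\zeta)=\phi(k,x_kua_{(t-s)\hat v})+O(\zeta).
\]
The integral of the left side over $k$ does not depend on $u$, by invariance of $dk$. Averaging over $u$ gives
\begin{equation}\label{eq:KtoU}
\int_{K_H}\phi(k,x_0ka_v)\,dk=\int_{K_H}\int_{B_1^{U_H}(e)}\phi(k,x_kua_{(t-s)\hat v})\,d\hat\mu_{U_H}(u)\,dk+O(\zeta).
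\end{equation}

\smallskip\noindent\emph{Step 2: the hypothesis at $x_k$.}
By \eqref{eq:conj} and admissibility,
\[
C_*\inj(x_k)^{-\varrho_0}\le C_*R^{1/3}\inj(x_0)^{-\varrho_0}\le R,\qquad t-s\ge\tfrac34T-\log R\ge c\log R.
\]
So the hypothesis applies to $x_k$, $R$, $\hat v$ and the time $t-s$, which is at most $T^2$. Suppose its alternative (2) holds, with a point $x$. Then $x'=xa_{-s\hat v}k^{-1}$ lies on the same periodic orbit as $x$, and
\[
d(x_0,x')\le e^sd(x_k,x)\le e^s(RT^2)^ce^{\varsigma s-\varsigma t}\le R^{c+2}T^{2c}e^{-\varsigma_HT}.
\]
This contradicts admissibility. Hence alternative (1) holds at every $x_k$. Its rate is $R^{-\varsigma\kappa_0}\le\zeta^{\ell+1}$.

\smallskip\noindent\emph{Step 3: smoothing.}
Fix $k$. As in \cite[Appendix]{KM96}, convolve $\phi(k,\cdot)$ on the right with a smooth probability density supported in $B_\zeta^G(e)$ whose derivatives of order $j\le\ell$ have $L^1$ norm $O(\zeta^{-j})$. The result lies in $C^\infty_{\mathrm c}(X)$, has the same integral, and is uniformly within $\zeta$ of $\phi(k,\cdot)$. Its derivatives of order at most $\ell$ are bounded by $O(\zeta^{-\ell})$, so its $\mathcal S^\ell$-norm is $O_\Gamma(\zeta^{-\ell})$. By Step 2, the inner integral in \eqref{eq:KtoU} is $\int_X\phi(k,x)\,d\hat\mu_X(x)+O_\Gamma(\zeta)$.
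\end{proof}

\section{Effective duality by a single unfolding}\label{sec:dual}

In this section we prove a smoothed counting formula, with a power saving in every rank. Let $g_0\in G$, $x_0=\Gamma g_0$ and $y_0=g_0H$. For a nonnegative function $f$ on $\R$, define
\[
M_f(gH)=\int_Hf(|ghg_0^{-1}|)\,d\mu_H(h).
\]

\begin{theorem}\label{thm:dual}
Assume Hypothesis Shah-EE. Let $(x_0,R,T)$ be admissible, $|g_0|\le D$, $T\gg D$ and $\eps=R^{-\kappa}$. Let $\psi:G/H\to[0,1]$ and $f:\R\to[0,1]$ be $\eps^{-1}$-Lipschitz, with $\supp\psi\subset\mathcal B_D$ and $f=0$ on $[T+1,\infty)$. Then
\[
\sum_{\gamma\in\Gamma}f(|\gamma|)\psi(\gamma y_0)=\frac1{V_\Gamma}\int_{G/H}\psi M_f\,d\mu_{G/H}+O_\Gamma\bigl(e^{O(D)}\eps^2\mu_H(H_T)\bigr).
\]
\end{theorem}

We lift $\psi$ to $G$ by means of one cutoff function.

\begin{lemma}\label{lem:cutoff}
There is a right $K_H$-invariant function $W\ge0$ on $G$, vanishing outside $G_{D+2}$, such that $\|W\|_{\Lip}\le e^{O(D)}$ and
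\[
\int_HW(gh)\,d\mu_H(h)=1\qquad\text{whenever }gH\in\mathcal B_D.
\]
In particular, $\mu_{G/H}(\mathcal B_D)\le\int_GW\,d\mu_G\le e^{O(D)}$.
\end{lemma}

\begin{proof}
Let $b(g)=\max\{0,D+2-|g|\}$ and $\bar b(gH)=\int_Hb(gh)\,d\mu_H(h)$. For each $g$, the set of $h$ with $b(gh)\ne0$ lies in a left translate of $H_{2D+4}$. Hence $|\bar b(sgH)-\bar b(gH)|\le2|s|\,\mu_H(H_{2D+4})$ for all $s\in G$, and $\bar b$ is $e^{O(D)}$-Lipschitz on $G/H$. If $|g|\le D$, then $b(gh)\ge1$ for $h\in H_1$. So $\bar b\ge\mu_H(H_1)$ on $\mathcal B_D$, and we may take
\[
W(g)=\frac{b(g)}{\max\{\bar b(gH),\mu_H(H_1)\}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $F(g)=W(g)\psi(gH)$. This function is right $K_H$-invariant, and $\int_HF(gh)\,d\mu_H(h)=\psi(gH)$ for all $g\in G$. For $v\in\fa_H^+$, define functions on $K_H\times G$ and $K_H\times X$ by
\[
\Psi_v(k,g)=F(g)\,f(|g_0ka_vg^{-1}|),\qquad\phi_v(k,\Gamma g)=\sum_{\gamma\in\Gamma}\Psi_v(k,\gamma g).
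\]

\smallskip\noindent\emph{Step 1: two identities.}
At $g=\gamma g_0ka_v$ we have $g_0ka_vg^{-1}=\gamma^{-1}$. Therefore $\phi_v(k,x_0ka_v)=\sum_\gamma f(|\gamma|)F(\gamma g_0ka_v)$, and \eqref{eq:KAK} gives
\begin{equation}\label{eq:id1}
c_H\int_{\fa_H^+}\int_{K_H}\phi_v(k,x_0ka_v)\,dk\,\xi(v)\,dv=\sum_{\gamma\in\Gamma}f(|\gamma|)\psi(\gamma y_0).
\end{equation}
Next, $V_\Gamma\int_X\phi_v(k,x)\,d\hat\mu_X(x)$ is the value at $h=ka_v$ of the function
\[
h\mapsto\int_GF(g)f(|g_0hg^{-1}|)\,d\mu_G(g).
\]
This function is right $K_H$-invariant because $F$ is. Since $|g_0hg^{-1}|=|gh^{-1}g_0^{-1}|$ and $H$ is unimodular, its integral over $H$ is $\int_GF(g)M_f(gH)\,d\mu_G(g)$. So \eqref{eq:KAK} gives
\begin{equation}\label{eq:id2}
c_H\int_{\fa_H^+}\int_{K_H}\int_X\phi_v(k,x)\,d\hat\mu_X(x)\,dk\,\xi(v)\,dv=\frac1{V_\Gamma}\int_{G/H}\psi M_f\,d\mu_{G/H}.
\end{equation}

\smallskip\noindent\emph{Step 2: bounds that are uniform in $v$.}
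Replacing $(k,g)$ by $(ks,gs')$ multiplies $g_0ka_vg^{-1}$ on the left by $(g_0k)s(g_0k)^{-1}$ and on the right by $gs'^{-1}g^{-1}$. Neither factor involves $v$. By \eqref{eq:conj}, the function $(k,g)\mapsto|g_0ka_vg^{-1}|$ is thus $e^{O(D)}$-Lipschitz on $K_H\times G_{D+3}$. Together with Lemma~\ref{lem:cutoff}, this gives $\|\Psi_v\|_{\Lip}\le e^{O(D)}\eps^{-1}$. At each point, the sum defining $\phi_v$ has at most $\#\Gamma_{2D+4}$ nonzero terms. By \eqref{eq:growth},
\[
\|\phi_v\|_\infty\ll_\Gamma e^{O(D)},\qquad\|\phi_v\|_{\Lip}\ll_\Gamma e^{O(D)}\eps^{-1}.
\]
Moreover $\phi_v$ has compact support, and $\phi_v=0$ unless $\|v\|<T+2D+3$. Note that $T+2D+3\le(1+\sigma)T$.

\smallskip\noindent\emph{Step 3: comparison.}
Subtract \eqref{eq:id2} from \eqref{eq:id1}. By Theorem~\ref{thm:K}, the vectors $v\in\Cyl_T$ contribute
\[
\ll_\Gamma e^{O(D)}\eps^{-1}R^{-3\kappa}\mu_H(H_{T+2D+3}).
\]
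By Lemma~\ref{lem:cyl}(2), the other vectors contribute $\ll_\Gamma e^{O(D)}e^{(\delta-\eta)T}$. Theorem~\ref{thm:vol} gives $\mu_H(H_{T+2D+3})\le e^{O(D)}\mu_H(H_T)$ and $e^{\delta T}\ll\mu_H(H_T)$. Finally $R^{-3\kappa}=\eps^3$, and $e^{-\eta T}\le\eps^2$ because $T\ge2\log R$ and $\kappa\le\eta$.
\end{proof}

\section{General theorem: full version}\label{sec:full}

We now remove the smoothing. Recall from \eqref{eq:constants} the constants $C=2c_{\varsigma_H}+2$, $\varrho\in(\varrho_0,2\varrho_0)$ and $\kappa\in(0,\kappa_0)$.

\begin{theorem}\label{thm:full}
Assume Hypothesis Shah-EE. There are $C_0,C_1>0$, depending only on $(G,H)$, with the following property. Let $\chi\in(0,1]$, $\psi\in C^{0,\chi}_{\mathrm c}(G/H)$ and $g_0\in G$. Put $x_0=\Gamma g_0$, $y_0=g_0H$ and $D=1+D_\psi+|g_0|$. If
\[
R\gg_\Gamma\inj(x_0)^{-\varrho}\qquad\text{and}\qquad T\ge C\log R+C_0D,
\]
then \textup{(1)} or \textup{(2)} holds.
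\begin{enumerate}
\item With $P(T)$ as in \eqref{eq:P},
\[
\biggl|\frac1{\mu_H(H_T)}\sum_{\gamma\in\Gamma_T}\psi(\gamma y_0)-\int_{G/H}\psi\,d\hat\nu_{y_0}\biggr|\le\frac{e^{C_1D}}{V_\Gamma}\|\psi\|_{C^{0,\chi}}\bigl(R^{-\chi\kappa}+P(T)\bigr).
\]
\item Some $x\in X$ with $xH$ periodic and $\vol(xH)\le R$ satisfies $d(x_0,x)\le R^CT^Ce^{-\varsigma_HT}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (2) fails, so that $(x_0,R,T)$ is admissible. Treating positive and negative parts separately and rescaling, we may assume that $\psi\ge0$ and $\|\psi\|_{C^{0,\chi}}\le1$. Put $\eps=R^{-\kappa}\le1$, and form the usual Lipschitz envelopes (cf.\ \cite{McS34})
\[
\psi^+(y)=\sup_{y'}\bigl(\psi(y')-\eps^{-1}d(y,y')\bigr),\qquad\psi^-(y)=\inf_{y'}\bigl(\psi(y')+\eps^{-1}d(y,y')\bigr).
\]
They are $\eps^{-1}$-Lipschitz and satisfy $0\le\psi^-\le\psi\le\psi^+\le1$. Only points $y'$ with $d(y,y')\le\eps$ affect their values. Hence $|\psi^\pm-\psi|\le\eps^\chi$ and $\supp\psi^\pm\subset\mathcal B_D$. Choose $\eps^{-1}$-Lipschitz functions $f^\pm$ with
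\[
\mathbf 1_{(-\infty,T-\eps)}\le f^-\le\mathbf 1_{(-\infty,T)}\le f^+\le\mathbf 1_{(-\infty,T+\eps)}.
\]
Then $\sum_{\gamma\in\Gamma_T}\psi(\gamma y_0)$ lies between the two sums $S^\pm=\sum_{\gamma\in\Gamma}f^\pm(|\gamma|)\psi^\pm(\gamma y_0)$.

For $|g|\le D$, both numbers $M_{f^\pm}(gH)$ lie between $\mu_H(H_{T-\eps}[g,g_0^{-1}])$ and $\mu_H(H_{T+\eps}[g,g_0^{-1}])$. Corollary~\ref{cor:ratio} and the bound $\Theta(g,g_0)\le e^{O(D)}$ therefore give
\[
\frac{\psi^\pm(gH)M_{f^\pm}(gH)}{\mu_H(H_T)}=\psi(gH)\Theta(g,g_0)+O\bigl(e^{O(D)}(\eps^\chi+E(T))\bigr).
\]
Integrate this over $\mathcal B_D$, which has measure at most $e^{O(D)}$, and apply Theorem~\ref{thm:dual}. We get
\[
\frac{V_\Gamma S^\pm}{\mu_H(H_T)}=\int_{G/H}\psi\,d\nu_{y_0}+O\bigl(e^{O(D)}(\eps^\chi+E(T))\bigr)+O_\Gamma\bigl(e^{O(D)}\eps^2\bigr).
\]
Since $R$ is large in terms of $\Gamma$, one factor of $\eps$ absorbs the constant in $O_\Gamma$. As $E(T)\le\eps+P(T)$ and $\eps\le\eps^\chi=R^{-\chi\kappa}$, this proves (1).
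\end{proof}

\begin{remark}[Other metrics on $G/H$]\label{rem:metric}
Let $d'$ be any Riemannian metric on $G/H$. Choose $\Lambda\ge1$ such that its tangent norms are at most $\Lambda$ times those of $d$ on $\mathcal B_{D_\psi+1}$. Treating the cases $d(y,y')\le\Lambda^{-1}$ and $d(y,y')>\Lambda^{-1}$ separately, we see that $\|\psi\|_{C^{0,\chi}}$ is at most $3\Lambda$ times the H\"older norm for $d'$. So Theorem~\ref{thm:full} holds for $d'$ with an extra factor $3\Lambda$, which depends only on $d'$ and $D_\psi$. This factor is absorbed by $e^{O(D)}$ whenever $d'$ is at most exponentially larger than $d$. Such control is also implicit in \cite[\S7]{LS24}, where H\"older norms are lifted from $G/H$ to $G$.
\end{remark}

\begin{proof}[Proof of Theorems~\ref{thm:short} and~\ref{thm:special}]
If $T\gg_\Gamma\log R$, then $R^CT^C\le e^{\varsigma_HT/2}$. So Theorem~\ref{thm:short} follows from Theorem~\ref{thm:full} and Remark~\ref{rem:metric}. In the setting of Theorem~\ref{thm:special}, the hypothesis holds by \cite{LMW26}, and $\rH=1$. The positive root takes the value $2$ on $\operatorname{diag}(1,-1)\in\fh$, which has norm $4$ in both cases. Thus $\varsigma_H=\frac14$.
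\end{proof}

\begin{remark}[Comparison with the statements of \cite{LS24}]
Theorem~\ref{thm:full} contains \cite[Theorem 9.1]{LS24}, the full version of the main theorem there. Indeed, $P(T)=0$ for $\rG=1$, and $P(T)\le(T^{-1}\log T)^{1/(2p)}$ for $\rG\ge2$ and $T\ge e$. The threshold for $T$ there is exponential in $D_\psi+|g_0|$, whereas ours is linear. We have $C\asymp c_{\varsigma_H}$ as soon as $c_{\varsigma_H}\ge1$, which can always be arranged. The factor $V_\Gamma^{-1}$ is the one in the definition of $\hat\nu_{y_0}$. It is an absolute constant in the convention of \cite[\S1.5]{LS24}, and it is $O_G(1)$ by Kazhdan--Margulis \cite{KM68} when $G$ has no compact factors.

The versions whose constant does not depend on $g_0$ \cite[Theorems 9.5 and 1.10]{LS24} also follow, with $\kappa/2$ in place of $\kappa$. If $R\ge e^{2C_1|g_0|/(\chi\kappa)}$ and $T\ge e^{4C_1|g_0|}$, then
\[
e^{C_1|g_0|}R^{-\chi\kappa}\le R^{-\chi\kappa/2},\qquad e^{C_1|g_0|}P(T)\le T^{-1/4},
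\]
and $\frac14$ exceeds the exponents in those theorems.
\end{remark}

\end{document}
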